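# Critical times for all moments of some rough parabolic Anderson models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parabolic Anderson model on $\mathbb R^d$ with a Gaussian noise that is fractional in time, of index $H_0>1/2$, and scales in space like planar white noise. Chen, Deya, Ouyang and Tindel found the time at which the $p$-th moment of the Skorohod solution explodes when $p\ge2$, and conjectured the same formula for $1<p<2$. We prove this conjecture. In particular, the solution exists for all times. We also compute the exponent of its power tail. For $H_0>3/4$ we find the critical time of every positive moment of the renormalized Stratonovich solution, and it is strictly smaller than the Skorohod one.

## 1. Introduction

This paper is about the parabolic Anderson model
$$\partial_tu_t(x)=\tfrac12\Delta u_t(x)+u_t(x)\dot W_t(x),\qquad u_0=\psi,\tag{1.1}$$
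on $\mathbb R_+\times\mathbb R^d$, where $\psi$ is bounded and measurable and $\dot W$ is a centered Gaussian noise. Reading the product as a Wick product gives the Skorohod solution $u^\diamond$. Reading it as an ordinary product, after renormalization, gives the Stratonovich solution $u$.

The moments of these solutions measure the weight of their high peaks. For some noises the peaks are so high that a given moment stays finite only for a finite time. Hu [10] observed this for the second moment when $\dot W$ is a time-independent white noise in the plane. Our aim is to locate this time for every moment.

The noise has covariance $\gamma_0(t-s)\gamma(x-y)$, where
$$\gamma_0(t)=c_0|t|^{2H_0-2}=\int_{\mathbb R}e^{\imath\lambda t}\mu_0(d\lambda),\qquad \gamma(x)=\int_{\mathbb R^d}e^{\imath\xi\cdot x}\mu(d\xi).$$
We put $\beta=2H_0-1$. The measure $\mu_0$ is a multiple of $|\lambda|^{-\beta}d\lambda$ if $H_0<1$, and of the Dirac mass at $0$ if $H_0=1$. The main example is the fractional noise, $\mu(d\xi)=c\prod_j|\xi_j|^{1-2H_j}d\xi$ with $H_j\in(0,1)$, in the critical regime
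$$\sum_{j=1}^d(1-H_j)=1,\qquad 4(1-H_0)+\sum_{j=1}^d(1-2H_j)_+<2.\tag{1.2}$$

Under (1.2), Chen [3] constructed a local $L^2$ solution. Chen, Deya, Ouyang and Tindel [4, Theorem 3.14] then considered
$$t_0(p)=\big(\kappa^4(p-1)\big)^{-1/\beta},\tag{1.3}$$
where $\kappa$ is the Gagliardo–Nirenberg type constant of Section 3.2. They proved that the regularized solutions $u^{\varepsilon,\diamond}_t(x)$ converge in $L^p$ if $p\ge2$ and $t<t_0(p)$, and are unbounded in $L^p$ if $p>1$ and $t>t_0(p)$. For $1<p<2$ and $t<t_0(p)$, they conjectured $L^p$-convergence to a solution in an extended Skorohod sense [4, Remark 3.15(c)].

We work under two hypotheses.

**(H1)** $H_0\in(\frac12,1]$, and $\mu$ is a nonzero, symmetric, locally finite measure with $\mu(cE)=c^2\mu(E)$ for all $c>0$ and Borel sets $E$.

**(H2)** For $\psi\equiv1$ and some $\tau>0$, we have $\liminf_{\varepsilon\to0}\mathbf E|u_\tau^{\varepsilon,\diamond}(0)|^2<\infty$.

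Both hold under (1.2); for (H2) see [3, (3.1)] or [4, Proposition 3.7]. Further criteria for local solvability are discussed in [7]. Hypothesis (H2) is necessary for our first result, whose precise form is Theorem 3.1.

**Contribution 1.** Assume (H1) and (H2).

(i) For every $p>1$ and $t<t_0(p)$, the variables $u_t^{\varepsilon,\diamond}(x)$ converge in $L^p$ to the unique extended Skorohod solution. Since $t_0(p)\to\infty$ as $p\downarrow1$, this solution is global.

(ii) If $\inf\psi>0$, then for every $t>0$,
$$\mathbf P(u_t^\diamond(x)>z)=z^{-1-\kappa^{-4}t^{-\beta}+o(1)}\qquad(z\to\infty).$$

(iii) If moreover $H_0=1$, the $p$-th moment is infinite at $t=t_0(p)$.

**Remark 1.1.** The closest result beyond the $L^2$ time is due to Quastel, Ramírez and Virág [17]. For planar white noise and finite measures as initial data, they construct a global solution in $L^1$. Li, Song, Wei and Zhang [13] obtain global $L^1$ solutions for a related pinning equation. Chen and Eisenberg [1] compute the $L^2$ time for time-independent noises and more general operators. We know of no earlier bound on a moment of order $p>1$ of $u_t^\diamond(x)$ for $t>t_0(2)$, even for planar white noise.

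Our second result, Theorem 4.1, concerns the other interpretation of (1.1).

**Contribution 2.** Assume in addition that $H_0>3/4$ and $\inf\psi>0$. Then the renormalized Stratonovich solution satisfies
$$\mathbf P(u_t(x)>z)=z^{-\kappa^{-4}t^{-\beta}+o(1)}.$$
For every $p>0$, the critical time of its $p$-th moment is $(\kappa^4p)^{-1/\beta}=t_0(p+1)$.

**Remark 1.2.** The introduction of [4] suggests that $t_0(p)$ is also the Stratonovich critical time, and Contribution 2 corrects this prediction. For planar white noise, Gu and Xu [9] proved finiteness of moments in small time. For the same noise and a Dirac initial condition, Matsuda [14] showed that the mean explodes at time $\kappa^{-4}$, in agreement with our formula at $p=1$.

**Remark 1.3.** We do not decide whether the moment is finite exactly at the critical time in the Stratonovich case, or in the Skorohod case with $H_0<1$.

The proofs start from the Feynman–Kac formula and have three ingredients.

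(a) We sort Brownian paths by the highest frequency $R$ at which their occupation measure is unusually concentrated. Above that frequency, the intersection local time has exponential moments of as high an order as we need. Removing a set of paths to gain exponential integrability is an idea of [17].

(b) Below frequency $R$, we divide the paths into polynomially many cells on which the occupation measure is nearly constant. This uses Maurey's sampling argument [16].

(c) On each cell we tilt the noise and bound the $L^p$ norm by a second moment. A cell-dependent change of measure is familiar from the fractional moment method for polymers; see [11]. Here the tilt yields exactly the factor $p-1$ in (1.3).

The argument treats all $p$ together and does not use the $L^2$ threshold found in [4]. Section 2 collects the Gaussian tools. Section 3 treats the Skorohod equation and Section 4 the Stratonovich equation.

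**Notation 1.4.** We write $\mathbf P,\mathbf E$ for the noise and $\mathbb P,\mathbb E$ for Brownian motion. The norm $\|\cdot\|_p$ refers to the space on which the variable lives. A tilde marks an independent copy, and $\mathsf p_t$ is the heat kernel. Constants $C_*,c_*$, and those implied by $O(\cdot)$, depend only on the noise, $t$ and $p$. Constants $C$ may also depend on the accuracy parameters $\eta,\delta,\zeta,\varrho$ introduced below. No constant depends on $\varepsilon$, on the frequency $R$, or on the cell. Hypotheses (H1) and (H2) are in force throughout.

## 2. Elements of Gaussian analysis

### 2.1. Wiener space and extended solutions

Let $\mathcal H$ be the real Hilbert space of functions $h\in L^2(\mu_0\otimes\mu)$ with $h(-\lambda,-\xi)=\overline{h(\lambda,\xi)}$, and denote its norm by $\|\cdot\|$. Its bounded, compactly supported elements form a dense subspace $\mathcal H_0$. We also write $\langle h,f\rangle$ when $h\in\mathcal H_0$ and $f$ is merely bounded.

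Put $e_{s,y}(\lambda,\xi)=e^{-\imath(\lambda s+\xi\cdot y)}$. We identify a space-time function $\phi$ with its Fourier transform $\iint\phi(s,y)e_{s,y}\,dy\,ds$. The noise is then an isonormal process $W$ on $\mathcal H$, and it generates the underlying $\sigma$-field.

Let $D$ be the Malliavin derivative and let $\mathcal E(h)=\exp(W(h)-\frac12\|h\|^2)$. For $c\in[0,1]$, the Ornstein–Uhlenbeck operator $\Gamma_c$ is a positive contraction of each $L^p$, $p\ge1$, with $\Gamma_c\mathcal E(h)=\mathcal E(ch)$. Nelson's inequality states that $\|\Gamma_cF\|_p\le\|F\|_2$ for $p\ge2$ and $c=(p-1)^{-1/2}$. See [15] for these facts.

The next definition is the notion of extended solution from [4], written in Fourier variables.

**Definition 2.1.** Let $p>1$. A measurable field $v$ with $\sup_{s\le T,\,y}\|v_s(y)\|_p<\infty$ is an *$L^p$-mild solution* on $[0,T]$ if, for all $t\le T$ and $x\in\mathbb R^d$, the integrand
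$$U=\int_0^t\!\!\int_{\mathbb R^d}\mathsf p_{t-s}(x-y)\,v_s(y)\,e_{s,y}\,dy\,ds\tag{2.1}$$
belongs to $L^p(\Omega;\mathcal H)$, and every smooth cylindrical random variable $F$ satisfies
$$\mathbf E\big[F\,(v_t(x)-\mathsf p_t*\psi(x))\big]=\mathbf E\langle DF,U\rangle.\tag{2.2}$$

### 2.2. A recentered second moment bound

**Lemma 2.2.** Let $v$ be a bounded $\mathcal H$-valued random variable under $\mathbb P$, and let $F$ be a bounded random variable under $\mathbb P$ with values in $\mathbb R$ or $\mathcal H$. Put $Z=\mathbb E[F\mathcal E(v)]$. For all $p>0$ and $a\in\mathcal H$,
$$\|Z\|_p^2\le\mathbb E\Big[\langle F,\widetilde F\rangle\exp\Big((p-1)\langle v,\widetilde v\rangle+(2-p)_+\langle v-a,\widetilde v-a\rangle\Big)\Big].$$

*Proof.* For $p\ge2$ we argue as in Lê [12]. With $c=(p-1)^{-1/2}$ we have $|Z|\le\Gamma_c|\mathbb E[F\mathcal E(v/c)]|$, and Nelson's inequality gives the claim.

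For $p<2$ put $c=2-p$. Apply Hölder's inequality to
$$|Z|^p=\big(|Z|^2e^{-cW(a)}\big)^{p/2}\big(e^{pW(a)}\big)^{c/2}.$$
This gives $\|Z\|_p^2\le e^{pc\|a\|^2/2}\,\mathbf E[|Z|^2e^{-cW(a)}]$. Moreover,
$$\mathbf E\big[\mathcal E(v)\mathcal E(\widetilde v)e^{-cW(a)}\big]=\exp\big(\langle v,\widetilde v\rangle-c\langle a,v+\widetilde v\rangle+\tfrac{c^2}2\|a\|^2\big).$$
Since $p+c=2$, the total exponent is $(1-c)\langle v,\widetilde v\rangle+c\langle v-a,\widetilde v-a\rangle$. ∎

## 3. Skorohod case

### 3.1. Feynman–Kac representation

Fix $t>0$ and let $B$ be a Brownian motion started at $x$. For $\varepsilon=(\varepsilon_0,\varepsilon_1)\in(0,\infty)^2$, set
$$\chi_\varepsilon=e^{-(\varepsilon_0\lambda^2+\varepsilon_1|\xi|^2)/2},\qquad m_s=\int_s^te_{t-r,B_r}\,dr,\qquad m_s^\varepsilon=\chi_\varepsilon m_s.$$
We omit the index $s$ when $s=0$. The smoothed noise is $\dot W^\varepsilon_s(y)=W(\chi_\varepsilon e_{s,y})$, and the regularized solution is
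$$u_t^{\varepsilon,\diamond}(x)=\mathbb E[\psi(B_t)\mathcal E(m^\varepsilon)].\tag{3.1}$$
For $\varepsilon_0=\varepsilon_1$ this is the approximation used in [4]. Translations act isometrically on $\mathcal H$, so in the proofs we take $x=0$. We also assume $|\psi|\le1$.

Write $\hat\nu(y)=\int e^{\imath\xi\cdot y}\nu(d\xi)$ and $\gamma_0^\varepsilon=\gamma_0*\mathsf p_{2\varepsilon_0}$. By scaling, $\gamma_0^\varepsilon\le C_*\gamma_0$. For a symmetric Borel set $E\subset\mathbb R^d$ and any two continuous paths,
$$\langle\mathbf 1_E(\xi)m_s^\varepsilon,\widetilde m_r^\varepsilon\rangle=\int_s^t\!\!\int_r^t\gamma_0^\varepsilon(s'-r')\,\hat\nu(B_{s'}-\widetilde B_{r'})\,dr'ds',\qquad\nu=\mathbf 1_Ee^{-\varepsilon_1|\xi|^2}\mu.\tag{3.2}$$
If $E$ is bounded, this also holds without mollification.

Let $\pi_R$ denote multiplication by $\mathbf 1_{|\xi|\le R}$. By (H1), $\mu(|\xi|\le R)=C_*R^2$, and hence
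$$\|\pi_R(m_s-m_{s'})\|\le C_*R\,|s-s'|^{H_0}.\tag{3.3}$$
The high-frequency part of the intersection local time is
$$\alpha_R^\varepsilon(s,r)=\langle(1-\pi_R)m_s^\varepsilon,\widetilde m_r^\varepsilon\rangle,\qquad\alpha_R^\varepsilon=\alpha_R^\varepsilon(0,0).$$
In particular $\alpha_0^\varepsilon=\langle m^\varepsilon,\widetilde m^\varepsilon\rangle$.

### 3.2. Critical moments for all $p>1$

Let $\mathcal A_t$ be the set of real functions $g$ on $[0,t]\times\mathbb R^d$ such that $\|g(s,\cdot)\|_{L^2}=1$ for all $s$ and
$$\mathcal D(g)=\int_0^t\|\nabla g(s,\cdot)\|_{L^2}^2\,ds<\infty.$$
Put $M(g)=\int_0^t\!\int g^2(s,y)e_{t-s,y}\,dy\,ds$. As in [4], $\kappa$ is the best constant in the inequality $\|M(g)\|^2\le\kappa^4\mathcal D(g)$ on $\mathcal A_1$.

This constant is positive and finite under (H1). Indeed, let $\|f\|_{L^2}=1$, and let $f_\xi$ be the part of $f$ with frequencies above $|\xi|/2$. Then $|\widehat{f^2}(\xi)|\le2\|f_\xi\|_{L^2}$, so Fubini's theorem gives $\int|\widehat{f^2}|^2d\mu\le C_*\|\nabla f\|_{L^2}^2$. The Cauchy–Schwarz inequality and the local integrability of $\gamma_0$ handle the time variable.

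Rescaling time gives the sharp inequality
$$\theta\,\|M(g)\|^2\le\mathcal D(g)\quad\text{on }\mathcal A_t,\qquad\text{where }\theta=\kappa^{-4}t^{-\beta}.\tag{3.4}$$
Replacing $g(s,y)$ by $c^{d/2}g(s,cy)$ multiplies both sides by $c^2$. Note that $t<t_0(p)$ is equivalent to $p<1+\theta$.

**Theorem 3.1.** Let $p>1$, $t>0$ and $x\in\mathbb R^d$.

(i) If $t<t_0(p)$, then $u_t^{\varepsilon,\diamond}(x)$ converges in $L^p(\Omega)$ as $\varepsilon\to0$ to a limit $u_t^\diamond(x)$. Moreover $\sup_{\varepsilon,\,s\le t,\,y}\|u_s^{\varepsilon,\diamond}(y)\|_p<\infty$.

(ii) If $T<t_0(p)$, then $u^\diamond$ is the unique $L^p$-mild solution on $[0,T]$.

(iii) If $\inf\psi>0$, then
$$\lim_{z\to\infty}\frac{\log\mathbf P(u_t^\diamond(x)>z)}{\log z}=-(1+\theta).$$
In particular $\|u_t^\diamond(x)\|_p=\infty$ when $t>t_0(p)$.

(iv) If $\inf\psi>0$ and $H_0=1$, then $\|u_t^\diamond(x)\|_p<\infty$ if and only if $t<t_0(p)$.

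The proof occupies the rest of this section.

### 3.3. Proof of the $L^p$-convergence in Theorem 3.1

*Step 1: Positivity and scaling.* For a kernel $k\ge0$ on $\mathbb R_+^2$ and a symmetric measure $\nu$, define
$$\mathcal M_n(k,\nu)^n=\int\mathbb E\Big[\prod_{i=1}^ne^{\imath\xi_i\cdot(B_{s_i}-\widetilde B_{r_i})}\Big]\prod_{i=1}^nk(s_i,r_i)\,ds_i\,dr_i\,\nu(d\xi_i).\tag{3.5}$$
The expectation is the characteristic function of a centered Gaussian vector, so it is positive. Thus $\mathcal M_n$ increases with $k$ and with $\nu$.

If $k$ is integrable and $\nu$ is finite, (3.5) is the $n$-th moment of
$$\alpha[k,\nu]=\iint k(s,r)\,\hat\nu(B_s-\widetilde B_r)\,ds\,dr.$$
Starting the two motions at different points inserts a factor of modulus one in (3.5). It therefore cannot increase the even moments.

Write $\mathbf 1_\ell=\mathbf 1_{[0,\ell]^2}$, $k_\ell=\gamma_0(s-r)\mathbf 1_\ell$ and $\mu_{>R}=\mathbf 1_{|\xi|>R}\,\mu$. Brownian scaling gives
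$$\mathcal M_n(k_\ell,\mu)=\ell^\beta\mathcal M_n(k_1,\mu),\qquad\mathcal M_n(\mathbf 1_\ell,\mu_{>R})=\ell\,\mathcal M_n(\mathbf 1_1,\mu_{>R\sqrt\ell}).$$
The second moment in (H2) equals $\sum_n\mathbb E[(\alpha_0^\varepsilon)^n]/n!$, computed at time $\tau$. By Fatou's lemma, $\mathcal M_n(k_\tau,\mu)^n\le C_*n!$. Since $\mathbf 1_1\le C_*k_1$, we get
$$\mathcal M_n(k_\ell,\mu)\le C_*\ell^\beta n,\qquad\mathcal M_n(\mathbf 1_1,\mu)\le C_*n.\tag{3.6}$$

*Step 2: High frequencies.* The constant in (3.6) becomes small when only frequencies well above $\sqrt n$ are kept.

**Lemma 3.2.** For every $\eta>0$ there is $K\ge1$ such that, for all even $n\ge2$ and $R\ge K\sqrt n$,
$$\mathcal M_n(k_t,\mu_{>R})\le\eta n\qquad\text{and}\qquad\sup_\varepsilon\|\alpha_R^\varepsilon\|_n\le\eta n.$$

*Proof.* We have $\|\alpha_R^\varepsilon\|_n\le C_*\mathcal M_n(k_t,\mu_{>R})$, so it suffices to prove the first bound. By monotone convergence we may replace $\mu_{>R}$ by a finite symmetric measure $\nu\le\mu_{>R}$.

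We first treat the kernel $\mathbf 1_t$, using Chen's multinomial argument [2, Chapter 6]. Split $[0,t]$ into $n$ equal intervals $I_i$, and put $v_i=\int_{I_i}e^{-\imath\xi\cdot B_s}ds\in L^2(\nu)$. The triangle inequality in $L^2(\nu)^{\otimes n}$ gives
$$\mathcal M_n(\mathbf 1_t,\nu)^{n/2}=\Big\|\mathbb E\Big[\Big(\sum_iv_i\Big)^{\otimes n}\Big]\Big\|\le\sum_{j_1+\dots+j_n=n}\frac{n!}{j_1!\cdots j_n!}\Big(\mathbb E\prod_i|\langle v_i,\widetilde v_i\rangle|^{j_i}\Big)^{1/2}.$$
Let $b_j=\mathcal M_{2j}(\mathbf 1_1,\mu_{>K\sqrt t})$. Condition on both paths up to the left endpoint of $I_i$. By the Markov property, the Cauchy–Schwarz inequality and Step 1, the conditional mean of $|\langle v_i,\widetilde v_i\rangle|^j$ is at most $(tb_j/n)^j$. Hence, for every $w>0$,
$$\mathcal M_n(\mathbf 1_t,\nu)^{n/2}\le n!\,(t/n)^{n/2}\,w^{-n}\Big(1+\sum_{j\ge1}\frac{w^jb_j^{j/2}}{j!}\Big)^n.$$
By (3.6), $b_j\le C_*j$. By dominated convergence, each $b_j$ tends to $0$ as $K\to\infty$. The last bracket is therefore at most $2$ once $K\ge K(w)$, and then
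$$\mathcal M_n(\mathbf 1_t,\nu)\le4tn/w^2.\tag{3.7}$$

We now turn to $k_t$. Let $\ell=t/N$ and $J_i=[(i-1)\ell,(i+1)\ell]\cap[0,t]$ for $1\le i\le N$. Then
$$k_t\le\gamma_0(\ell)\mathbf 1_t+\sum_ik_t\mathbf 1_{J_i^2}.$$
Put $X_i=\alpha[k_t\mathbf 1_{J_i^2},\nu]$. By (3.6), the conditional mean of $\exp(c_*\ell^{-\beta}|X_i|)$, given the paths up to time $(i-1)\ell$, is at most $3$ for a small $c_*>0$.

Let $S$ be the sum of the $X_i$ over indices of one parity. The corresponding intervals do not overlap, so $\mathbb E\exp(c_*\ell^{-\beta}|S|)\le3^N$. This gives $\|S\|_n\le3\ell^\beta n/c_*$ for $n\ge N$. Consequently, for even $n\ge N$,
$$\mathcal M_n(k_t,\nu)\le\big(4t\gamma_0(\ell)w^{-2}+6\ell^\beta/c_*\big)\,n.$$
Choose $N$, then $w$, then $K$. The finitely many $n<N$ are covered by dominated convergence after enlarging $K$. ∎

*Step 3: Truncation of the paths.* From now on, frequencies $R\ge1$ are powers of $2$. For $\delta\in(0,1)$, define
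$$N_R=\sup_{s\le t}\|\pi_Rm_s\|,\qquad\mathcal G_R=\{N_{R'}\le\delta R'\text{ for all dyadic }R'>R\}.$$

**Lemma 3.3.** For every $L>0$ and all sufficiently small $\delta$,
$$\sup_{R,\varepsilon}\mathbb E\big[\mathbf 1_{\mathcal G_R\times\mathcal G_R}\,e^{L|\alpha_R^\varepsilon|}\big]<\infty.$$

*Proof.* Given $\eta$, take $K$ from Lemma 3.2 and let $\delta\le\sqrt\eta/(2K)$. For even $n\ge2$, let $R_n$ be the smallest power of $2$ that is at least $\max(R,K\sqrt n)$. Either $R_n=R$, or
$$R_n\le2K\sqrt n\qquad\text{and}\qquad N_{R_n}^2\le\delta^2R_n^2\le\eta n\ \text{ on }\mathcal G_R.\tag{3.8}$$
In both cases, on $\mathcal G_R\times\mathcal G_R$,
$$\sup_{s,r}|\alpha_R^\varepsilon(s,r)-\alpha_{R_n}^\varepsilon(s,r)|\le\eta n.\tag{3.9}$$
Thus $\|\mathbf 1_{\mathcal G_R\times\mathcal G_R}\alpha_R^\varepsilon\|_n\le2\eta n$ for every even $n$. Choose $\eta<1/(2eL)$, use $e^{|y|}\le2\cosh y$, and sum the Taylor series. ∎

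*Step 4: Cells of paths.* For integers $j\ge1$, let
$$S_{R,j}=\Big\{(j-1)R^2\le\sup_{s\le t}|B_s|<jR^2\Big\}.$$
A Borel set $A$ of paths is an *$(R,\varrho)$-cell* if
$$\sup_{s\le t}\|\pi_R(m_s(\omega)-m_s(\omega'))\|\le\varrho R\qquad\text{for all }\omega,\omega'\in A.$$

**Lemma 3.4.** Let $\varrho>0$.

(a) The set $S_{R,j}$ can be partitioned into at most $(2jR)^C$ such cells, where $C$ does not depend on $j$ or $R$.

(b) Let $A\subset S_{R,j}$ be such a cell, and let $a=\pi_Rm_s(\omega)$ for some $\omega\in A$ and $s\le t$. Then
$$\mathbb P(A)\le C_*(jR^3)^{d/2}\exp\big(-\tfrac\theta2\|a\|^2+\theta\varrho R\|a\|\big).$$

*Proof.* (a) It suffices to cover $\{\pi_Rm_s(\omega):\omega\in S_{R,j}\}$ by $(2jR)^C$ balls of radius $\varrho R/4$ for each fixed $s$. Indeed, we can then assign each path to the first ball containing its image, and intersect the resulting partitions over a finite grid of times. By (3.3), this grid can be chosen independently of $R$.

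Plancherel's identity in $\lambda$ gives $\|\mathbf 1_{|\lambda|>\Lambda}\pi_Rm_s\|^2\le C_*R^2\Lambda^{-\beta}$. Fix $\Lambda$ so that this norm is at most $\varrho R/12$, and put $\Pi=\mathbf 1_{|\lambda|\le\Lambda}\pi_R$. Then
$$\|\Pi e_{r,y}\|\le CR,\qquad\|\Pi(e_{r,y}-e_{r',y'})\|\le CR\,(|r-r'|+R|y-y'|).$$
The vector $\Pi m_s(\omega)$ is the mean of $(t-s)\Pi e_{t-r,\omega_r}$ when $r$ is uniform on $[s,t]$. An average of $N$ independent samples has mean square error at most $CR^2/N$. So, for a fixed large $N$, some such average is within $\varrho R/12$ of $\Pi m_s(\omega)$.

Round the $N$ sampled points to a grid of mesh $1/C$ in time and $1/(CR)$ in space, at a further cost of $\varrho R/12$. At most $(C(jR^3)^d)^N$ averages can result, which proves (a).

(b) Let $\nu=\mathbf 1_{|\xi|\le R}\,\mu$ and
$$V(r,y)=\theta\int_s^t\gamma_0(r-r')\,\hat\nu(y-\omega_{r'})\,dr'.$$
Then $|V|\le C_*R^2$, and $r\mapsto V(r,\cdot)$ is continuous in the supremum norm. On $A$ we have
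$$\int_s^tV(r,B_r)\,dr=\theta\langle a,\pi_Rm_s\rangle\ge\theta\|a\|^2-\theta\varrho R\|a\|.\tag{3.10}$$

Put $s'=\max(s,t/R^2)$. The Feynman–Kac propagator of $V$ over $[s',t]$ has norm on $L^2(\mathbb R^d)$ at most
$$\exp\Big(\sup_{g\in\mathcal A_t}\int_{s'}^t\!\!\int\big(Vg^2-\tfrac12|\nabla g|^2\big)\,dy\,dr\Big).$$
For potentials that are piecewise constant in time this is the spectral theorem, and our case follows by uniform approximation.

Inequality (3.4) remains true on the shorter interval $[s',t]$. By the Cauchy–Schwarz inequality in $\mathcal H$, the supremum is therefore at most
$$\sup_{z\ge0}\big(\|a\|\sqrt{\theta z}-z/2\big)=\theta\|a\|^2/2.$$
The interval $[s,s']$ contributes a bounded amount to (3.10), and $\|\mathsf p_{s'}\|_{L^2}\le C_*R^{d/2}$. Hence
$$\mathbb E\Big[e^{\int_s^tV(r,B_r)dr}\,\mathbf 1_{|B_t|\le jR^2}\Big]\le C_*R^{d/2}(jR^2)^{d/2}e^{\theta\|a\|^2/2}.$$
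Together with (3.10), this proves (b). ∎

Apply the lemma with $\varrho=\delta/4$ to $S_{R,1}\cap\{N_R>\delta R\}$. This set has probability at most $CR^Ce^{-\theta\delta^2R^2/4}$. Using the Gaussian tail of $\sup|B|$ and summing over frequencies, we obtain
$$\mathbb P\big((\mathcal G_R\cap S_{R,1})^c\big)\le Ce^{-\theta\delta^2R^2/8}.\tag{3.11}$$
In particular, the sets $E_1=\mathcal G_1$ and $E_R=\mathcal G_R\cap\{N_R>\delta R\}$, $R\ge2$, partition a set of full measure.

Fix $\zeta\in(0,\frac12)$. Split each $E_R\cap S_{R,j}$ into $(R,\zeta\delta)$-cells by Lemma 3.4(a), and let $\mathcal P$ be the family of all nonempty cells obtained. For $A\in\mathcal P$ of frequency $R$, choose $\omega_A\in A$ and put $n_A=N_R(\omega_A)$. Then
$$n_A\le2\delta R,\qquad\delta R\le n_A+1,\qquad\delta R<n_A\ \text{ if }R\ge2.\tag{3.12}$$
We claim that
$$\sum_{A\in\mathcal P}\Big(\mathbb P(A)^{1-\zeta}e^{wn_A^2/2}\Big)^q<\infty\qquad\text{for }q>0,\quad0\le w<(1-\zeta)(1-2\zeta)\theta.\tag{3.13}$$
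For $j=1$ and $R\ge2$, Lemma 3.4(b) gives $\mathbb P(A)\le C_*R^{3d/2}e^{-(1-2\zeta)\theta n_A^2/2}$. The summand is then at most a power of $R$ times $e^{-cR^2}$, for some $c>0$. For $j\ge2$ we use $\mathbb P(A)\le C_*e^{-c_*j^2R^4}$ and $n_A\le2R$. In both cases the decay beats the number $(2jR)^C$ of cells, and (3.13) follows.

*Step 5: Conclusion.* Let $1<p<1+\theta$ and $\bar p=\max(1,p-1)$. Write
$$u_t^{\varepsilon,\diamond}(0)=\sum_{A\in\mathcal P}Z_A^\varepsilon,\qquad Z_A^\varepsilon=\mathbb E[\mathbf 1_A\psi(B_t)\mathcal E(m^\varepsilon)].$$
Apply Lemma 2.2 with $a=\pi_Rm^\varepsilon(\omega_A)$, and put $v=\pi_Rm^\varepsilon$. Since $0\le\chi_\varepsilon\le1$, we have $\|a\|\le n_A$ and $\|v-a\|\le\zeta(n_A+1)$ on $A$. So on $A\times A$ the low frequencies contribute
$$(p-1)\langle v,\widetilde v\rangle+(2-p)_+\langle v-a,\widetilde v-a\rangle\le(p-1+C_*\zeta)n_A^2+C_*\tag{3.14}$$
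to the exponent. The high frequencies contribute $\bar p\,\alpha_R^\varepsilon$.

Choose $\delta$ from Lemma 3.3 with $L=\bar p/\zeta$. Hölder's inequality gives $\mathbb E[\mathbf 1_{A\times A}e^{\bar p\alpha_R^\varepsilon}]\le C\,\mathbb P(A)^{2(1-\zeta)}$. Therefore
$$\|Z_A^\varepsilon\|_p\le C\,\mathbb P(A)^{1-\zeta}\exp\big(\tfrac12(p-1+C_*\zeta)n_A^2\big).$$
For small $\zeta$ these bounds are summable by (3.13). Hence $\sup_\varepsilon\|u_t^{\varepsilon,\diamond}(0)\|_p<\infty$.

We next prove convergence. For fixed $R$, the difference $\alpha_0^\varepsilon-\alpha_R^\varepsilon$ converges boundedly as $\varepsilon\to0$. By Lemma 3.2 with $n=2$, it follows that $\alpha_0^\varepsilon$ converges in $L^2$. Now
$$\mathbf E[Z_A^\varepsilon Z_A^{\varepsilon'}]=\mathbb E\Big[\mathbf 1_{A\times A}\,\psi(B_t)\psi(\widetilde B_t)\exp\big(\alpha_0^{(\varepsilon+\varepsilon')/2}\big)\Big],$$
and the integrands are uniformly integrable by Lemma 3.3. So this expression has a limit as $\varepsilon,\varepsilon'\to0$, and each $Z_A^\varepsilon$ converges in $L^2$. By the summable bounds, $u_t^{\varepsilon,\diamond}(0)$ converges in probability. It is bounded in $L^{p'}$ for $p<p'<1+\theta$, so it converges in $L^p$.

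Finally, for the uniform bound in $s\le t$ we may take $\psi\equiv1$. By scaling, $u_s^{\varepsilon,\diamond}(y)$ has the law of $\Gamma_cu_t^{\varepsilon',\diamond}(0)$, with $c=(s/t)^{\beta/2}$ and a rescaled parameter $\varepsilon'$. As $\Gamma_c$ is a contraction, item (i) follows. ∎

### 3.4. Proof of Theorem 3.1, item (ii)

*Step 1: The regularized equation.* Let $t\le T<t_0(p)$, and put $e_s^\varepsilon=\chi_\varepsilon e_{t-s,B_s}$. We have
$$-\partial_s\mathcal E(m_s^\varepsilon)=\big(W(e_s^\varepsilon)-\langle m_s^\varepsilon,e_s^\varepsilon\rangle\big)\mathcal E(m_s^\varepsilon).$$
Integrating in $s$ and using Gaussian integration by parts, we see that $u^{\varepsilon,\diamond}$ satisfies (2.2) with $U$ replaced by
$$U^\varepsilon=\int_0^t\mathbb E[\psi(B_t)\,e_s^\varepsilon\,\mathcal E(m_s^\varepsilon)]\,ds=\chi_\varepsilon\int_0^t\!\!\int\mathsf p_{t-s}(y)\,u_s^{\varepsilon,\diamond}(y)\,e_{s,y}\,dy\,ds.$$
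The second equality is the Markov property.

*Step 2: The family $U^\varepsilon$ is bounded in $L^p(\Omega;\mathcal H)$.* Let $\zeta=1/q$, where $q$ is a large even integer. Choose $\eta$ with $4e\bar pq\eta<1$, take $K$ from Lemma 3.2, and let $\delta\le\sqrt\eta/(2K)$. Let $\mathcal P$ be the corresponding partition.

By (3.3), we can split $[0,t]$ into finitely many intervals $I=[s_0,s_1]$, independent of $R$, on which $\pi_Rm_s$ varies by at most $\zeta\delta R$. Let $U_{A,I}^\varepsilon$ be the part of $U^\varepsilon$ coming from $s\in I$ and $B\in A$. Apply Lemma 2.2, with a uniform time in $I$ as an extra random variable and $a=\pi_Rm_{s_0}^\varepsilon(\omega_A)$. This gives
$$\|U_{A,I}^\varepsilon\|_p^2\le\mathbb E\Big[\mathbf 1_{A\times A}\Big|\iint_{I^2}\langle e_s^\varepsilon,\widetilde e_r^{\,\varepsilon}\rangle\,e^{\Xi(s,r)+\bar p\,\alpha_R^\varepsilon(s,r)}\,ds\,dr\Big|\Big].\tag{3.15}$$
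Here $\Xi(s,r)$ is the left side of (3.14) with $v=\pi_Rm_s^\varepsilon$ and $\widetilde v=\pi_R\widetilde m_r^\varepsilon$. As before,
$$\Xi\le\Xi_A:=(p-1+C_*\zeta)n_A^2+C_*.$$

The kernel $\langle e_s^\varepsilon,\widetilde e_r^{\,\varepsilon}\rangle$ may change sign, so we integrate by parts before taking absolute values. For a function $f$ on $I^2$, put
$$[f]=\sup|\partial_sf|+\sup|\partial_rf|+\sup\frac{|\partial_s\partial_rf|}{\gamma_0(s-r)}.$$
Formula (3.2) gives $[\Xi]\le C_*R^2$.

Expand $e^{\bar p\alpha_R^\varepsilon(s,r)}$ in a power series. In the term of degree $n\ge1$, write $\alpha_R^\varepsilon(s,r)=\ell(s,r)+\alpha_{R'}^\varepsilon(s,r)$, where $R'=R_{2qn}$ is defined in the proof of Lemma 3.3. By (3.2), (3.8) and (3.9), we have $|\ell|\le2q\eta n$ and $[\ell]\le Cn$ on $A\times A$. The double integral in (3.15) becomes
$$\sum_{n\ge0}\frac{\bar p^{\,n}}{n!}\sum_{j=0}^n\binom nj\iint_{I^2}fX,\qquad f=e^\Xi\ell^{\,n-j},\quad X=\langle e_s^\varepsilon,\widetilde e_r^{\,\varepsilon}\rangle\,\alpha_{R'}^\varepsilon(s,r)^j,$$
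where zeroth powers equal one. Since $\gamma_0$ is bounded below on $[-t,t]$, the product rule gives, on $A\times A$,
$$\sup|f|+[f]\le CR^4(n+1)^2(2q\eta n)^{n-j}e^{\Xi_A},\tag{3.16}$$
with $C$ independent of $n$ and $j$.

Let $\Theta(s,r)=\int_s^{s_1}\!\int_r^{s_1}X$. Integration by parts yields
$$\iint_{I^2}fX=(f\Theta)(s_0,s_0)+\int_I(\Theta\partial_sf)(s,s_0)\,ds+\int_I(\Theta\partial_rf)(s_0,r)\,dr+\iint_{I^2}\Theta\,\partial_s\partial_rf.$$
As in (3.5), $\mathbb E[\Theta(s,r)^q]$ is the integral of a positive function. It can only increase when all time variables are allowed to range over $[0,t]$. By (3.6) and Lemma 3.2, we conclude that
$$\|\Theta(s,r)\|_q\le\|\alpha_0^\varepsilon(\alpha_{R'}^\varepsilon)^j\|_q\le\|\alpha_0^\varepsilon\|_{2q}\,\|\alpha_{R'}^\varepsilon\|_{2qn}^j\le C(2q\eta n)^j.$$
Also, $\mathbb E[\mathbf 1_{A\times A}|\Theta(s,r)|]\le\mathbb P(A)^{2(1-\zeta)}\|\Theta(s,r)\|_q$. Combining these bounds with (3.16) and the integrability of $\gamma_0$, we get
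$$\|U_{A,I}^\varepsilon\|_p^2\le CR^4\,\mathbb P(A)^{2(1-\zeta)}e^{\Xi_A}\sum_{n\ge0}(n+1)^2\frac{(4\bar pq\eta n)^n}{n!}.$$
The series converges by the choice of $\eta$, and $R^4\le Ce^{\zeta n_A^2}$ by (3.12). For large $q$, (3.13) shows that $\sum_{A,I}\|U_{A,I}^\varepsilon\|_p$ is bounded uniformly in $\varepsilon$.

*Step 3: Passage to the limit.* As a limit in probability of measurable fields, $u^\diamond$ has a measurable version. Define $U$ by (2.1) with $v=u^\diamond$. By item (i) and dominated convergence,
$$\sup_{\lambda,\xi}|U^\varepsilon-\chi_\varepsilon U|\le\int_0^t\!\!\int\mathsf p_{t-s}(y)\,|u_s^{\varepsilon,\diamond}(y)-u_s^\diamond(y)|\,dy\,ds\longrightarrow0\quad\text{in }L^p.$$
Step 2 and Fatou's lemma give $U\in L^p(\Omega;\mathcal H)$. We also get $\langle h,U^\varepsilon\rangle\to\langle h,U\rangle$ in $L^p$ for $h\in\mathcal H_0$, and then for all $h\in\mathcal H$ by the uniform bound. Hence (2.2) passes to the limit.

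*Step 4: Uniqueness.* We include a short proof; compare [4, Proposition 3.5]. Let $w$ be the difference of two solutions, and let $h\in\mathcal H_0$. Approximating $\mathcal E(h)$ by polynomials in $W(h)$, we may take $F=\mathcal E(h)$ in (2.2). The bounded function $\phi_t(x)=\mathbf E[w_t(x)\mathcal E(h)]$ then solves
$$\phi_t(x)=\int_0^t\!\!\int\mathsf p_{t-s}(x-y)\,\langle h,e_{s,y}\rangle\,\phi_s(y)\,dy\,ds.$$
The potential $\langle h,e_{s,y}\rangle$ is bounded, so iteration gives $\phi=0$. The variables $\mathcal E(h)$, $h\in\mathcal H_0$, span a dense subspace of $L^{p/(p-1)}$. Therefore $w_t(x)=0$ almost surely. ∎

### 3.5. Proof of Theorem 3.1, item (iii)

The upper bound on the tail follows from item (i) and Markov's inequality. For the lower bound we may take $\psi\equiv1$.

We use the following consequence of [6, Proposition 3.1]. If $V$ is bounded and Lipschitz on $[0,t]\times\mathbb R^d$ and $g\in\mathcal A_t$, then
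$$\liminf_{b\to\infty}\frac1b\log\mathbb E\exp\Big(\int_0^{bt}V(s/b,B_s)\,ds\Big)\ge\int_0^t\!\!\int Vg^2\,dy\,ds-\tfrac12\mathcal D(g).\tag{3.17}$$
Fix a small $\zeta>0$, and take $\delta$ from Lemma 3.3 with $L=2/\zeta$. All statements below hold for $b$ sufficiently large, depending on $\zeta$ and $\delta$.

*Step 1: A nearly optimal cell.* By the sharpness of (3.4) and spatial scaling, there is $g$ with $\|M(g)\|=1$ and $\mathcal D(g)\le\theta(1+\zeta)$. Choose $h\in\mathcal H_0$ with $\|h\|\le1$ and $\langle h,M(g)\rangle\ge1-\zeta$. Rescaling as in [4], put
$$h_b(\lambda,\xi)=b^{-1/2}h(\lambda,\xi/\sqrt b),\qquad X_b=\theta\sqrt b\,\langle h_b,m\rangle.$$
Then $\|h_b\|\le1$. Moreover $X_b$ has the law of $\int_0^{bt}V(s/b,B_s)\,ds$, where $V(s,y)=\theta\langle h,e_{t-s,y}\rangle$. So $|X_b|\le Cb$, and (3.17) gives $\mathbb Ee^{X_b}\ge e^{\theta(1/2-2\zeta)b}$.

Take $R$ with $\Lambda\sqrt b\le R<2\Lambda\sqrt b$, where $\Lambda$ is a large constant independent of $b$. Then $\pi_Rh_b=h_b$. By (3.11), the complement of $\mathcal G_R\cap S_{R,1}$ contributes a bounded amount to $\mathbb Ee^{X_b}$.

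Split $\mathcal G_R\cap S_{R,1}$ into $(R,\zeta/(2\Lambda))$-cells by Lemma 3.4(a). Their number is polynomial in $b$, so one of them, $A$, satisfies
$$\mathbb E[\mathbf 1_Ae^{X_b}]\ge e^{\theta(1/2-3\zeta)b}.$$
Pick $\omega\in A$, put $a=\pi_Rm(\omega)$, and write $\|a\|=y\sqrt b$. On $A$ we have $\|\pi_Rm-a\|\le\zeta\sqrt b$, and hence $X_b\le\theta(y+\zeta)b$. With Lemma 3.4(b), this gives
$$\tfrac12-y-4\zeta\le\frac{\log\mathbb P(A)}{\theta b}\le-\tfrac12y^2+\zeta y+\zeta.$$
Thus $(y-1)^2\le2\zeta y+10\zeta$, and
$$\|a\|^2=b+O(\sqrt\zeta\,b),\qquad\log\mathbb P(A)=-\tfrac12\theta b+O(\sqrt\zeta\,b).\tag{3.18}$$

*Step 2: Two moments under a shifted noise.* Take $\varepsilon$ so small that $\|\chi_\varepsilon a-a\|\le\zeta\sqrt b$. Then $\|\pi_Rm^\varepsilon-a\|\le2\zeta\sqrt b$ on $A$. Put
$$p_*=1+\theta,\qquad d\mathbf Q=\mathcal E(p_*a)\,d\mathbf P,\qquad X=e^{-W(a)}\,\mathbb E[\mathbf 1_A\mathcal E(m^\varepsilon)].$$
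With $\phi=(p_*-1)\langle a,m^\varepsilon-a\rangle-\frac12\|a\|^2$, a Gaussian computation gives
$$\mathbf E_{\mathbf Q}X=\mathbb E[\mathbf 1_Ae^\phi],\qquad\mathbf E_{\mathbf Q}X^2=\mathbb E\big[\mathbf 1_{A\times A}\,e^{\phi+\widetilde\phi+\langle m^\varepsilon-a,\,\widetilde m^\varepsilon-a\rangle}\big].\tag{3.19}$$
On $A$ we have $\phi=-b/2+O(\sqrt\zeta\,b)$. On $A\times A$, the last inner product equals $\alpha_R^\varepsilon+O(\zeta b)$. Lemma 3.3 and Hölder's inequality give $\mathbb E[\mathbf 1_{A\times A}e^{\alpha_R^\varepsilon}]\le C\,\mathbb P(A)^{2-2\zeta}$. Hence, by (3.18),
$$\mathbf E_{\mathbf Q}X\ge e^{-p_*b/2-C_*\sqrt\zeta\,b},\qquad\mathbf E_{\mathbf Q}X^2\le e^{-p_*b+C_*\sqrt\zeta\,b}.\tag{3.20}$$

*Step 3: Conclusion.* By (3.20) and the Paley–Zygmund inequality,
$$\mathbf Q\big(X\ge\tfrac12\mathbf E_{\mathbf Q}X\big)\ge e^{-C_*\sqrt\zeta\,b}.$$
Under $\mathbf Q$, the variable $W(a)$ is Gaussian with mean $p_*\|a\|^2$ and variance at most $2b$. It deviates from its mean by more than $\zeta^{1/5}b$ with probability at most $2e^{-\zeta^{2/5}b/4}$. For small $\zeta$, this is negligible compared with the previous bound.

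On the event where $X\ge\frac12\mathbf E_{\mathbf Q}X$ and no such deviation occurs, we have
$$u_t^{\varepsilon,\diamond}(0)\ge Xe^{W(a)}\ge e^{(p_*/2-C_*\zeta^{1/5})b},\qquad\frac{d\mathbf P}{d\mathbf Q}\ge e^{-(p_*^2/2+C_*\zeta^{1/5})b}.$$
Therefore
$$\mathbf P\Big(u_t^{\varepsilon,\diamond}(0)\ge e^{(p_*/2-C_*\zeta^{1/5})b}\Big)\ge e^{-(p_*^2/2+C_*\zeta^{1/5})b}.$$
By the portmanteau theorem, the same bound holds for $u_t^\diamond(0)$. It is valid for all large $b$, and $\zeta$ is arbitrarily small. This proves item (iii). ∎

### 3.6. Proof of Theorem 3.1, item (iv)

Only the case $p=1+\theta$ remains, and we may take $\psi\equiv1$. Suppose that $Z=u_t^\diamond(x)$ belongs to $L^p$. Its law does not depend on $x$, so there is $L$ with $\|Z\mathbf 1_{Z>L}\|_p\le\frac12$ for all $x$.

Let $h\in\mathcal H_0$. Since $H_0=1$, the bounded potential $V(y)=\langle h,e_{s,y}\rangle$ does not depend on $s$. We test $Z$ against $\mathcal E(h)$, as in [4], and use $\|\mathcal E(h)\|_{p/(p-1)}=e^{\|h\|^2/(2\theta)}$. By (3.1), item (i) and Hölder's inequality,
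$$e^{t(\Delta/2+V)}1(x)=\mathbf E[Z\mathcal E(h)]\le L+\tfrac12e^{\|h\|^2/(2\theta)}\qquad\text{for all }x.$$
The operator $e^{t(\Delta/2+V)}$ has a positive symmetric kernel. By Schur's test, the right side bounds its norm on $L^2(\mathbb R^d)$. The variational formula for that norm then gives
$$\exp\big(\langle h,M(g)\rangle-\tfrac12\mathcal D(g)\big)\le L+\tfrac12e^{\|h\|^2/(2\theta)}\qquad\text{for all }g\in\mathcal A_t.$$
By density this holds for every $h\in\mathcal H$.

Fix $b>0$. Take $h=\theta M(g)$ along a sequence of functions $g$ with $\|M(g)\|^2=b$ and $\mathcal D(g)\to\theta b$. We obtain $e^{\theta b/2}\le L+\frac12e^{\theta b/2}$, which is false for large $b$. ∎

## 4. Stratonovich case

In this section $H_0>3/4$, that is, $\beta>1/2$.

### 4.1. Interpretation of the solution

Define the centered self-intersection local time above frequency $R$ by
$$Y_R^\varepsilon=\|(1-\pi_R)m^\varepsilon\|^2-\mathbb E\|(1-\pi_R)m^\varepsilon\|^2.$$
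We renormalize the classical solution of (1.1) with potential $\dot W^\varepsilon$ by a deterministic factor:
$$u_t^\varepsilon(x)=e^{-\frac12\mathbb E\|m^\varepsilon\|^2}\,\mathbb E\big[\psi(B_t)e^{W(m^\varepsilon)}\big]=\mathbb E\big[\psi(B_t)\,e^{Y_0^\varepsilon/2}\,\mathcal E(m^\varepsilon)\big].$$

**Theorem 4.1.** Let $t>0$, $x\in\mathbb R^d$ and $\theta=\kappa^{-4}t^{-\beta}$.

(i) As $\varepsilon\to0$, $u_t^\varepsilon(x)$ converges to a limit $u_t(x)$ in $L^p(\Omega)$ for every $p\in(0,\theta)$.

(ii) If $\inf\psi>0$, then $\log\mathbf P(u_t(x)>z)/\log z\to-\theta$ as $z\to\infty$. In particular $\mathbf E[u_t(x)^p]=\infty$ for $p>\theta$.

**Remark 4.2.** For fractional noise satisfying (1.2), the construction by regularity structures in [5] applies when $5/6<H_0<1$. By [4, Proposition 4.3], its approximations differ from ours, along $\varepsilon=(2^{-4n},2^{-2n})$, by deterministic factors bounded away from $0$ and $\infty$. That solution is thus a positive deterministic multiple of $u_t(x)$, and it has the same critical times and tail exponent. The condition $\beta>1/2$ is the analogue of the one under which Deya [8] constructs a one-dimensional subcritical model.

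### 4.2. Moment estimates for the Stratonovich equation

By scaling and dominated convergence,
$$R^{-2}\,\mathbb E\|\pi_Rm\|^2=\iint_{[0,t]^2}\gamma_0(s-r)\int_{|\xi|\le1}e^{-R^2|\xi|^2|s-r|/2}\,\mu(d\xi)\,ds\,dr\longrightarrow0\tag{4.1}$$
as $R\to\infty$. The next lemma extends Lemmas 3.2 and 3.3 to self-intersections.

**Lemma 4.3.** (a) For every $\eta>0$ there is $K\ge1$ such that $\sup_\varepsilon\|Y_R^\varepsilon\|_n\le\eta n$ for all even $n\ge2$ and $R\ge K\sqrt n$.

(b) For every $L>0$ and all sufficiently small $\delta$, we have $\sup_{R,\varepsilon}\mathbb E[\mathbf 1_{\mathcal G_R}e^{L|Y_R^\varepsilon|}]<\infty$.

*Proof.* (a) We use the triangular decomposition of Varadhan and Le Gall, as in [4, Lemma 4.4]. Up to a null set, $\{0\le s<r\le t\}$ is the disjoint union of the squares
$$t2^{-k}\big([2l-2,2l-1]\times[2l-1,2l]\big),\qquad k\ge1,\quad1\le l\le2^{k-1}.$$
Let $a_{k,l}$ be the contribution of one square to the double integral (3.2) for $\|(1-\pi_R)m^\varepsilon\|^2$. Then $Y_R^\varepsilon=2\sum_{k,l}(a_{k,l}-\mathbb Ea_{k,l})$.

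For fixed $k$, the variables $a_{k,l}$ are independent. Each has the law of
$$\alpha\big[\gamma_0^\varepsilon(s+r)\mathbf 1_{t2^{-k}},\ e^{-\varepsilon_1|\xi|^2}\mu_{>R}\big].$$
Since $\gamma_0^\varepsilon(s+r)\le C_*\gamma_0(s-r)$, the monotonicity of (3.5) and the bound (3.6) give, for all even $n$,
$$\|a_{k,l}\|_n\le C_*\min\big(2^{-k\beta}n,\ \mathcal M_n(k_t,\mu_{>R})\big).$$
The first of these bounds implies
$$\mathbb Ee^{z(a_{k,l}-\mathbb Ea_{k,l})}\le\exp\big(C_*4^{-k\beta}z^2\big)\qquad\text{for }|z|\le c_*2^{k\beta}.$$
Take $z=\pm c_*2^{k(\beta-1/2)}$ and multiply over $l$. The product is bounded in $k$, so
$$\Big\|\sum_l(a_{k,l}-\mathbb Ea_{k,l})\Big\|_n\le C_*2^{-k(\beta-1/2)}n.$$
Using the second bound for $k\le k_0$, we arrive at
$$\|Y_R^\varepsilon\|_n\le C_*2^{k_0}\mathcal M_n(k_t,\mu_{>R})+C_*2^{-k_0(\beta-1/2)}n.$$
Choose $k_0$ large, and then apply Lemma 3.2.

(b) Take $K$ from (a), let $\delta\le\sqrt\eta/(2K)$, and define $R_n$ as in Lemma 3.3. The variable $Y_R^\varepsilon-Y_{R_n}^\varepsilon$ equals $\|(\pi_{R_n}-\pi_R)m^\varepsilon\|^2$ minus its mean. By (3.8), the squared norm is at most $\eta n$ on $\mathcal G_R$. By (3.8) and (4.1), its mean is at most $\eta n+C$.

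Hence $\|\mathbf 1_{\mathcal G_R}Y_R^\varepsilon\|_n\le2\eta n+C$ for all even $n$. We conclude as in Lemma 3.3. ∎

*Proof of Theorem 4.1.* (i) Let $0<p<\theta$ and $\bar p=\max(1,p-1)$. Given $\zeta$, choose $\delta$ so that Lemmas 3.3 and 4.3(b) hold with $L=2\bar p/\zeta$. For $A\in\mathcal P$, put
$$Z_A^\varepsilon=\mathbb E\big[\mathbf 1_A\psi(B_t)e^{Y_0^\varepsilon/2}\mathcal E(m^\varepsilon)\big].$$
Apply Lemma 2.2 with $a=\pi_Rm^\varepsilon(\omega_A)$. With $v=\pi_Rm^\varepsilon$, we have $Y_0^\varepsilon\le\|v\|^2+Y_R^\varepsilon$. On $A\times A$, the low frequencies now contribute at most
$$p\langle v,\widetilde v\rangle+\tfrac12\|v-\widetilde v\|^2+(2-p)_+\langle v-a,\widetilde v-a\rangle\le(p+C_*\zeta)n_A^2+C_*$$
to the exponent. The high frequencies contribute $\bar p\,\alpha_R^\varepsilon+\frac12(Y_R^\varepsilon+\widetilde Y_R^\varepsilon)$. Hölder's inequality and the two lemmas give
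$$\|Z_A^\varepsilon\|_p\le C\,\mathbb P(A)^{1-\zeta}\exp\big(\tfrac12(p+C_*\zeta)n_A^2\big).$$
For small $\zeta$, (3.13) yields $\sum_A\sup_\varepsilon\|Z_A^\varepsilon\|_p^{\min(p,1)}<\infty$. The functional $\|\cdot\|_p^{\min(p,1)}$ is subadditive, so $u_t^\varepsilon(0)$ is bounded in $L^p$.

For fixed $R$, the difference $Y_0^\varepsilon-Y_R^\varepsilon$ converges boundedly as $\varepsilon\to0$. By Lemma 4.3(a), $Y_0^\varepsilon$ therefore converges in $L^2$. Uniform integrability shows that
$$\mathbf E[Z_A^\varepsilon Z_A^{\varepsilon'}]=\mathbb E\Big[\mathbf 1_{A\times A}\,\psi(B_t)\psi(\widetilde B_t)\exp\Big(\alpha_0^{(\varepsilon+\varepsilon')/2}+\tfrac12\big(Y_0^\varepsilon+\widetilde Y_0^{\varepsilon'}\big)\Big)\Big]$$
has a limit as $\varepsilon,\varepsilon'\to0$. Thus each $Z_A^\varepsilon$ converges in $L^2$, and $u_t^\varepsilon(0)$ converges in probability. Boundedness in $L^{p'}$ for $p<p'<\theta$ gives convergence in $L^p$.

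(ii) The upper bound follows from (i). For the lower bound, let $\psi\equiv1$ and choose $\delta$ so that both lemmas hold with $L=2/\zeta$. Take $R$, $A$, $a$ and $\varepsilon$ as in Section 3.5, and now put
$$p_*=\theta,\qquad d\mathbf Q=\mathcal E(p_*a)\,d\mathbf P,\qquad X=e^{-W(a)}\,\mathbb E\big[\mathbf 1_Ae^{Y_0^\varepsilon/2}\mathcal E(m^\varepsilon)\big].$$
Then (3.19) holds with $\phi$ replaced by $\phi+Y_0^\varepsilon/2$. Since $R^2$ is comparable to $b$, (3.18) and (4.1) give $Y_0^\varepsilon=b+Y_R^\varepsilon+O(\sqrt\zeta\,b)$ on $A$. Hence
$$\phi+\tfrac12Y_0^\varepsilon=\tfrac12Y_R^\varepsilon+O(\sqrt\zeta\,b)\qquad\text{on }A.$$
Jensen's inequality and Lemma 4.3(b) give
$$\mathbb E\big[\mathbf 1_Ae^{Y_R^\varepsilon/2}\big]\ge\mathbb P(A)\,\mathbb E\big[e^{-Y_R^\varepsilon/(2\zeta)}\,\big|\,A\big]^{-\zeta}\ge C^{-1}\mathbb P(A)^{1+\zeta}.$$
Hölder's inequality and the two lemmas give
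$$\mathbb E\big[\mathbf 1_{A\times A}\,e^{\alpha_R^\varepsilon+(Y_R^\varepsilon+\widetilde Y_R^\varepsilon)/2}\big]\le C\,\mathbb P(A)^{2-2\zeta}.$$
By (3.18), the bounds (3.20) therefore hold with $p_*=\theta$. Step 3 of Section 3.5 uses only (3.18), (3.20) and the fact that the regularized solution is at least $Xe^{W(a)}$. It applies here and gives the tail exponent $\theta$. ∎
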